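# A short proof of Efimov's theorem on localizing invariants of sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efimov computed all finitary localizing invariants of the category of sheaves on a locally compact Hausdorff space, with coefficients in a presheaf of dualizable categories. We deduce his theorem, in full generality, from two elementary vanishing lemmas. One is proved by bisecting an interval, the other by induction on a finite poset.

## 1. Introduction

Categories are ∞-categories. Let $\mathcal E$ be a presentable stable category. Let $F:\mathrm{Cat}^{\mathrm{perf}}\to\mathcal E$ be a localizing invariant that preserves filtered colimits, and let $F^{\mathrm{cont}}$ be its extension to dualizable categories. We reprove the main theorem of [E] (Theorems 0.2 and 6.11 in the numbering of the 2025 version).

**Theorem (Efimov).** *Let $X$ be a locally compact Hausdorff space. Let $\mathcal C$ be a presheaf on $X$ of dualizable categories and strongly continuous functors. Then $\mathrm{Shv}(X;\mathcal C)$ is dualizable, and there is a natural isomorphism*
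$$\Gamma_c\big(X,(F^{\mathrm{cont}}\mathcal C)^\sharp\big)\;\simeq\;F^{\mathrm{cont}}\big(\mathrm{Shv}(X;\mathcal C)\big),$$
*where $\sharp$ denotes sheafification.*

### Previous proofs

The only proof I know in this generality is Efimov's [E, §§5–6]. It has four stages:

1. Compute the invariants of cosheaves on continuous posets, using infinite semiorthogonal decompositions.
2. Develop $\mathcal K$-sheaves with varying coefficients.
3. Approximate the category of sheaves by finite limits of categories of continuous presheaves.
4. Show that the resulting error terms vanish after sheafification.

The simplest known argument is due to Clausen, building on ideas of Efimov and Hoyois [KNP, Theorem 3.6.11]. It characterizes sheaf cohomology by descent and continuity. It covers constant coefficients and compactly assembled $\mathcal E$, and it checks an isomorphism on stalks using hypercompleteness of finite-dimensional spaces. The hypothesis on $\mathcal E$ can be removed using Efimov's later theorem that the category of localizing motives is dualizable ([E2]; see [L2, Remark 1.5]). Clausen's argument has been extended to stably locally compact spaces [L2] and to finite group actions [AMN]. Related results on six-functor formalisms are in [Z, BV].

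### What is new

The theorem is Efimov's. The contribution here is a shorter proof, with no restriction on $X$, $\mathcal C$ or $\mathcal E$.

* **Varying coefficients reduce formally to constant ones.** A finitary localizing invariant of presheaves of categories is determined by its values on constant presheaves extended by zero (Lemma 3 and Corollary 4). This step uses only that open sets form a poset with finite meets.
* **Constant coefficients need no stalks.** We keep Clausen's axiomatic strategy but prove uniqueness by bisection (Lemma 1). This works for every $\mathcal E$.

The proof uses none of the four stages above. It also needs no dimension theory, hypercompleteness or motives. No result of [E] is assumed: the general facts about dualizable categories that underlie all the proofs are reproved in the appendix.

Some ideas are borrowed. That continuity implies homotopy invariance goes back to Keesee [K]. The dyadic tower in Lemma 1 is the one Clausen and Scholze use to prove descent along the map from the Cantor set to the interval; see [A, §6.3] for such results. Approximation by finite lattices is used for coherent spaces in [L1].

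## 2. Conventions and standard facts

Let $\mathrm{Pr}$ be the category of presentable stable categories and colimit-preserving functors. A colimit in $\mathrm{Pr}$ is the limit of the same categories along the right adjoints [HTT, §5.5.3]. A functor $u$ is *strongly continuous* if its right adjoint $u^R$ preserves colimits. Let $\mathrm{Du}\subset\mathrm{Pr}$ consist of the dualizable categories and strongly continuous functors.

An *exact sequence* is a cofibre sequence whose first functor is fully faithful. A functor to $\mathcal E$ is *localizing* if it preserves $0$ and takes exact sequences to cofibre sequences. It is *finitary* if it preserves filtered colimits.

The appendix shows that $\mathrm{Du}$ has colimits, computed in $\mathrm{Pr}$, and that $F^{\mathrm{cont}}:\mathrm{Du}\to\mathcal E$ is finitary and localizing. Until then we write $F$ for $F^{\mathrm{cont}}$.

Let $\mathrm{CH}$ be the category of compact Hausdorff spaces. We use four standard facts about sheaves on a locally compact Hausdorff space $Y$ with values in a *fixed* $A\in\mathrm{Pr}$. None involves localizing invariants.

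**(S1)** We have $\mathrm{Shv}(Y;A)=\mathrm{Shv}(Y;\mathrm{Sp})\otimes A$, and $\mathrm{Shv}(Y;\mathrm{Sp})$ is dualizable. Pullback along a map in $\mathrm{CH}$ is strongly continuous. See [V] and [KNP, Corollary 2.12.3].

**(S2)** Let $j:U\to Y$ be open with closed complement $i:Z\to Y$. Then $j_!j^*\to\mathrm{id}\to i_*i^*$ is a cofibre sequence, and
$$\mathrm{Shv}(U;A)\xrightarrow{j_!}\mathrm{Shv}(Y;A)\xrightarrow{i^*}\mathrm{Shv}(Z;A)$$
is an exact sequence of strongly continuous functors. The functor $\Gamma_c(Y,-)$ preserves colimits, and $\Gamma_c(Y,j_!-)=\Gamma_c(U,-)$. See [V, §§4–6].

**(S3)** Sheaves on $Y$ are equivalent to presheaves $G$ on the compact subsets of $Y$ satisfying
$$G(\emptyset)=0,\qquad G(Z\cup Z')=G(Z)\times_{G(Z\cap Z')}G(Z'),\qquad G(Z)=\operatorname*{colim}_{Z''}G(Z''),$$
where $Z''$ runs over the compact neighbourhoods of $Z$. The sheaf attached to $G$ is $U\mapsto\lim_{Z\subset U}G(Z)$. See [HTT, 7.3.4.9].

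**(S4)** If $K=\lim K_i$ is a cofiltered limit in $\mathrm{CH}$, then $\mathrm{Shv}(K;A)=\operatorname{colim}\mathrm{Shv}(K_i;A)$. Also $\Gamma(K;a)=\operatorname{colim}\Gamma(K_i;a)$ for constant coefficients $a\in A$. See [KNP, §3.6] or [Z, §2] for $A=\mathrm{Sp}$. The general case follows by tensoring with $A$, using (S1).

Let $\mathcal O$ be the poset of open subsets of $X$.

## 3. Constant coefficients

Call $H:\mathrm{CH}^{op}\to\mathcal E$ a *cohomology theory* if

* $H(\emptyset)=0$;
* $H(Z\cup Z')=H(Z)\times_{H(Z\cap Z')}H(Z')$ for closed subsets $Z,Z'$ of any $K\in\mathrm{CH}$ (Mayer–Vietoris);
* $H$ takes cofiltered limits to colimits (continuity).

Since $\mathcal E$ is stable, the cofibre of a map of cohomology theories is a cohomology theory.

**Lemma 1.** *A cohomology theory with $H(\mathrm{pt})=0$ is zero.*

*Proof.* Let $I=[0,1]$, and let $I_n$ be the disjoint union of its $2^n$ closed dyadic subintervals of length $2^{-n}$. Inclusions give a tower $I=I_0\leftarrow I_1\leftarrow\cdots$. The two halves of an interval meet in a point, so Mayer–Vietoris gives $H(I_n)\simeq H(I_{n+1})$.

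By nested intervals, the map $\lim I_n\to\lim\pi_0I_n$ is bijective, hence a homeomorphism. Since $H$ vanishes on finite sets, continuity gives
$$H(I)\simeq\operatorname{colim}H(I_n)\simeq\operatorname{colim}H(\pi_0I_n)=0.$$

Applying this inductively to the cohomology theories $H(-\times I^m)$ shows that $H$ vanishes on all finite-dimensional cubes. So it vanishes on all boxes $\prod[a_k,b_k]\subset\mathbb R^m$, where $a_k\le b_k$. An intersection of two boxes is a box or empty. By Mayer–Vietoris and induction on the number of boxes, $H$ vanishes on finite unions of boxes.

Every compact subset of $\mathbb R^m$ is a decreasing intersection of such unions, so $H$ vanishes on it. Finally, any $K\in\mathrm{CH}$ embeds in a product of intervals and is the cofiltered limit of its images in the finite subproducts. Hence $H(K)=0$. ∎

**Proposition 2.** *There is an isomorphism $\Gamma_c(V;FA)\simeq F\,\mathrm{Shv}(V;A)$, natural in $(V,A)\in\mathcal O\times\mathrm{Du}$. Inclusions of open sets act by extension by zero.*

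*Proof.* Both $K\mapsto\Gamma(K;FA)$ and $H(K)=F\,\mathrm{Shv}(K;A)$ are cohomology theories. Continuity follows from (S4). For Mayer–Vietoris, (S2) identifies the fibre of restriction from $Z\cup Z'$ to $Z$ with that of restriction from $Z'$ to $Z\cap Z'$, because the open complements agree.

Next we construct a map between the two theories. The right Kan extension of $H$ to locally compact Hausdorff spaces is $U\mapsto\lim_{Z\subset U}H(Z)$, with $Z$ compact. By (S3), its restriction to the open subsets of $K\in\mathrm{CH}$ is a sheaf $H_K$ with global sections $H(K)$.

With the induced maps $H_L\to f_*H_K$ for $f:K\to L$, these sheaves form a section of the fibration over $\mathrm{CH}^{op}$ with fibres $\mathrm{Shv}(K;\mathcal E)$. The point is initial in $\mathrm{CH}^{op}$. So evaluation of sections at the point has a left adjoint, which sends $e$ to the family of constant sheaves with value $e$. Taking global sections of the counit gives a map
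$$\Gamma(K;FA)\longrightarrow F\,\mathrm{Shv}(K;A),\tag{1}$$
natural in $K$ and $A$. It is the identity for $K=\mathrm{pt}$. By Lemma 1 applied to its cofibre, it is an isomorphism.

Let $X^+$ be the one-point compactification of $X$. On both sides of (1), take the fibre of restriction from $X^+$ to $X^+\setminus V$. By (S2), this gives the required natural isomorphism. ∎

## 4. Dévissage of the coefficients

For an object $a$ of a pointed cocomplete category, let $a[U]$ be the presheaf equal to $a$ on open subsets of $U$ and to $0$ elsewhere. The functor $a\mapsto a[U]$ is left adjoint to evaluation at $U$. The co-Yoneda lemma says that every presheaf $P$ satisfies
$$P\simeq\operatorname*{colim}_{V\subset U}P(U)[V].\tag{2}$$
The colimit is over pairs of open sets $V\subset U$, with $(V,U)\le(V',U')$ when $V\subset V'\subset U'\subset U$.

A *sieve* is a downward closed subset $R$ of a poset. We write $P_R\to P$ for the extension by zero of $P|_R$, with its canonical map.

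Put $\mathcal P=\mathrm{Fun}(\mathcal O^{op},\mathrm{Du})$, with exact sequences defined pointwise. Finitary localizing functors $\mathcal P\to\mathcal E$ are closed under colimits, and in particular under cofibres.

**Lemma 3.** *A finitary localizing functor $D:\mathcal P\to\mathcal E$ that vanishes on all $A[U]$ is zero.*

*Proof.* Let $L$ run over the finite subsets of $\mathcal O$ that contain $X$ and are closed under intersection. Let $\lambda_L(V)$ be the smallest member of $L$ containing $V$. Since $\lambda_L(V)=V$ as soon as $V\in L$, every $\mathcal C\in\mathcal P$ is the filtered colimit of the presheaves $\mathcal C\circ\lambda_L$.

So fix $L$. It suffices to show that $D_L(\mathcal B):=D(\mathcal B\circ\lambda_L)$ vanishes for every $\mathcal B:L^{op}\to\mathrm{Du}$. The functor $D_L$ is localizing. It vanishes on $A[U]$ for $U\in L$, because $\lambda_L(V)\subset U$ if and only if $V\subset U$.

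Suppose $\mathcal B$ vanishes outside a sieve $R\subset L$. We induct on the size of $R$, the empty case being trivial. Choose a maximal $U\in R$ and put $R'=R\setminus\{U\}$.

The counit $\mathcal B':=\mathcal B(U)[U]\to\mathcal B$ is an equivalence outside $R'$. Thus $\mathcal B'/\mathcal B'_{R'}\simeq\mathcal B/\mathcal B_{R'}$. By induction, $D_L$ vanishes on $\mathcal B'_{R'}$ and $\mathcal B_{R'}$. Hence $D_L(\mathcal B)\simeq D_L(\mathcal B')=0$. ∎

**Corollary 4.** *For every finitary localizing $T:\mathcal P\to\mathcal E$, the map induced by (2),*
$$\operatorname*{colim}_{V\subset U}T\big(\mathcal C(U)[V]\big)\longrightarrow T(\mathcal C),$$
*is an isomorphism.*

*Proof.* Both sides are finitary localizing functors of $\mathcal C$. By Lemma 3 we may take $\mathcal C=A[W]$.

The diagram then vanishes outside the upward closed set of pairs with $U\subset W$, so we may restrict to that set. There the diagram is $(V,U)\mapsto T(A[V])$. The projection $(V,U)\mapsto V$ is cofinal, since it has the left adjoint $V\mapsto(V,W)$. So the colimit is $\operatorname{colim}_{V\subset W}T(A[V])=T(A[W])$. ∎

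## 5. Sheaves as a functor of the coefficients

It remains to check that Corollary 4 applies to $F\,\mathrm{Shv}(X;-)$. We first recall the definition.

Let $\mathcal C:\mathcal O^{op}\to\mathrm{Pr}$ have restriction functors $r_{UV}$, with right adjoints $\rho_{UV}$. Let $\mathrm{PSh}(\mathcal C)$ be the category of sections of the associated fibration. A section consists of objects $G(U)\in\mathcal C(U)$ and coherent maps $G(U)\to\rho_{UV}G(V)$ for $V\subset U$. This category is stable and presentable, with pointwise limits and colimits [HTT, 5.5.3.17].

A section is a *sheaf* if
$$G(U)\simeq\lim_{V\in R}\rho_{UV}G(V)\tag{3}$$
for every sieve $R\subset\mathcal O$ with union $U$. Write $S(\mathcal C)=\mathrm{Shv}(X;\mathcal C)$ for the category of sheaves.

**Lemma 5.** *$S$ defines a functor $\mathcal P\to\mathrm{Du}$ that preserves colimits and exact sequences. Moreover $S(A[V])=\mathrm{Shv}(V;A)$, naturally in $V$ and $A$.*

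*Proof.* **Sheafification.** Evaluation at $U$ has a left adjoint $h_U$. The value of $h_Uc$ at $V$ is $r_{UV}c$ if $V\subset U$, and $0$ otherwise. The objects $h_Uc$ generate $\mathrm{PSh}(\mathcal C)$ under colimits.

For a sieve $R$ with union $W$, put $\delta_RG=G_{\{V\subset W\}}/G_R$. We have $(h_Wc)_R=\operatorname{colim}_{V\in R}h_V(r_{WV}c)$. So (3) says that the sheaves are the right orthogonal of the objects $\delta_R(h_Wc)$. It suffices to let $c$ range over a set of generators. Therefore sheafification exists, $S(\mathcal C)$ is presentable and stable, and these objects generate the kernel $N(\mathcal C)$ of sheafification.

In fact $N(\mathcal C)$ contains $\delta_RG$ for every $G$. As $\delta_R$ preserves colimits, we may take $G=h_Uc$. Then
$$\delta_RG=\delta_{R'}\big(h_{U\cap W}(r_{U,U\cap W}c)\big),$$
where $R'=\{V\in R:V\subset U\}$ has union $U\cap W$. This is one of the generators.

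**Functoriality and colimits.** A map $\phi:\mathcal C\to\mathcal C'$ induces an adjunction $\phi^*\dashv\phi_*$ on sections, given pointwise by $\phi_U\dashv\phi_U^R$ [HA, 7.3.2.6]. The $\phi_U^R$ commute with limits and with the functors $\rho$, so $\phi_*$ preserves sheaves. Define $S(\phi)=(\phi^*-)^\sharp$ to be its left adjoint on sheaves.

If $\mathcal C=\operatorname{colim}\mathcal C_i$, then $\mathcal C(U)=\lim\mathcal C_i(U)$ along the right adjoints. Hence $\mathrm{PSh}(\mathcal C)=\lim\mathrm{PSh}(\mathcal C_i)$. Condition (3) holds in this limit exactly when it holds in every component. So $S$ preserves colimits as a functor to $\mathrm{Pr}$.

For $\mathcal C=A[V]$, a section is an $A$-valued presheaf on $V$, and (3) is vacuous unless $U\subset V$. Thus $S(A[V])=\mathrm{Shv}(V;A)$. An inclusion of open sets acts by the left adjoint of restriction, which is extension by zero. Now (2) gives
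$$S(\mathcal C)=\operatorname*{colim}_{V\subset U}\mathrm{Shv}(V;\mathcal C(U)).$$
For $\mathcal C\in\mathcal P$ this is a diagram in $\mathrm{Du}$, so $S(\mathcal C)$ is dualizable.

**Exactness.** Let $\phi$ be a map in $\mathcal P$. On sections, $\phi_*$ preserves colimits and commutes with every $\delta_R$, since it is computed pointwise. It therefore maps $N(\mathcal C')$ into $N(\mathcal C)$. As it also preserves sheaves, it commutes with sheafification. So it preserves colimits of sheaves, and $S(\phi)$ is strongly continuous.

If each $\phi_U$ is fully faithful, then the unit at a sheaf $G$ is the isomorphism
$$G\simeq(\phi_*\phi^*G)^\sharp\simeq\phi_*\big((\phi^*G)^\sharp\big).$$
So $S(\phi)$ is fully faithful. Since $S$ preserves cofibres, it preserves exact sequences. ∎

## 6. Proof of the theorem

By Lemma 5, $\mathrm{Shv}(X;\mathcal C)$ is dualizable and $F\circ S$ is finitary and localizing.

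The functor $P\mapsto\Gamma_c(X,P^\sharp)$ on $\mathcal E$-valued presheaves preserves colimits by (S2). It sends $e[V]$ to $\Gamma_c(V;e)$, because $e[V]^\sharp$ is the extension by zero of the constant sheaf on $V$. We obtain natural isomorphisms
$$
\begin{aligned}
\Gamma_c\big(X,(F\mathcal C)^\sharp\big)
&\simeq\operatorname*{colim}_{V\subset U}\Gamma_c\big(V;F\mathcal C(U)\big)&&\text{by (2)}\\
&\simeq\operatorname*{colim}_{V\subset U}F\,\mathrm{Shv}\big(V;\mathcal C(U)\big)&&\text{by Proposition 2}\\
&\simeq F\,\mathrm{Shv}(X;\mathcal C)&&\text{by Corollary 4.}\qquad∎
\end{aligned}
$$

**Remark 6 (Efimov's comparison map).** The body of [E] states the theorem for a specific map $\beta_{\mathcal C}$, natural in $\mathcal C$. Our lemmas show that this map is invertible too.

By definition, $\beta_{\mathcal C}$ is $\Gamma_c$ of a map of sheaves $b:(F\mathcal C)^\sharp\to\mathcal G$ induced by the constant sheaf functors. Here $\mathcal G(K)=F\,\mathrm{Shv}(K;\mathcal C|_K)$ for compact $K$. For $\mathcal C=A[V]$ we have $\mathcal G(K)=F\,\mathrm{Shv}(K\cap V;A)$. So both sheaves restrict to zero on $X\setminus V$, and on compact subsets of $V$ the map $b$ is the isomorphism (1). Thus $\beta_{A[V]}$ is invertible. Now apply Lemma 3 to the cofibre of $\beta$.

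**Remark 7.** Sections 4 and 5 use nothing about the space $X$ except that $\mathrm{Shv}(X;\mathrm{Sp})$ is dualizable. This property passes to open subsets by taking retracts. So the last isomorphism of the proof holds for every such space, Hausdorff or not.

## Appendix. The extension $F^{\mathrm{cont}}$

Nothing here is new; the arguments follow [E]. They prove the facts quoted in §2, and also the extension theorem [E, Theorem 0.1].

We use Lurie's criterion [SAG, D.7.3.1]: $C\in\mathrm{Pr}$ is dualizable if and only if the colimit functor $k:\mathrm{Ind}(C)\to C$ has a left adjoint $\hat y$. This adjoint is fully faithful, because the right adjoint $y$ of $k$ is. If $u$ is strongly continuous with dualizable source, then $\mathrm{Ind}(u)\hat yx$ corepresents $\mathrm{Hom}(ux,k-)$. So $\hat y$ is defined at $ux$, and $\hat yu=\mathrm{Ind}(u)\hat y$.

**Colimits.** Let $C$ be the colimit in $\mathrm{Pr}$ of a diagram $(C_i)$ in $\mathrm{Du}$, with structure functors $u_i$. The $u_i^R$ are the projections from $C=\lim C_i$. They preserve colimits and are jointly conservative. So each $u_i$ is strongly continuous, and a map $f$ out of $C$ is strongly continuous if all $fu_i$ are. The adjoint $\hat y$ is defined on the generators $u_ix$, hence everywhere. Thus $C$ is dualizable and is the colimit in $\mathrm{Du}$.

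**Filtered colimits preserve exact sequences.** For a directed system in $\mathrm{Du}$ with transition functors $u_{il}$, we have
$$u_j^Ru_i=\operatorname*{colim}_{l\ge i,j}u_{jl}^Ru_{il}.$$
Indeed, the right side evaluated at $x$ is a compatible family in $j$. Its mapping spectrum to a compatible family $(z_j)$ is
$$\lim_{l\ge j\ge i}\mathrm{Hom}(u_{jl}^Ru_{il}x,z_j)=\lim_{l\ge i}\mathrm{Hom}(u_{il}x,z_l)=\mathrm{Hom}(x,z_i).$$

If $\phi$ is a directed colimit of fully faithful maps $\phi_l$ in $\mathrm{Du}$, the formula gives
$$u_j^R\phi^R\phi u_i=\operatorname*{colim}_l u_{jl}^R\phi_l^R\phi_lu_{il}=u_j^Ru_i.$$
So $\phi$ is fully faithful. Cofibres commute with colimits, and the claim follows.

**Countable generation.** Let $C$ be dualizable and write $\hat yx=\operatorname{colim}yx_i$, a filtered colimit. Then also $\hat yx=\operatorname{colim}\hat yx_i$. So any map $ya\to\hat yx$ factors as $ya\to\hat yx_{i_1}\to yx_{i_1}\to\hat yx$. Iterating, it factors through $\hat yz=\operatorname{colim}_nyx_{i_n}$, where $z=\operatorname{colim}_nx_{i_n}$.

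The object $z$ is $\omega_1$-compact because $\hat yz$ is. Hence every nonzero $x$ receives a nonzero map from $C^{\omega_1}$, and $C$ is $\omega_1$-compactly generated. It follows that $k$ factors through the coreflection onto $J(C):=\mathrm{Ind}(C^{\omega_1})$. Therefore $\hat y$ lands in $J(C)$.

**Definition and uniqueness.** We obtain a functorial exact sequence
$$C\xrightarrow{\hat y}J(C)\longrightarrow Q(C),\qquad Q(C)\simeq\ker\big(k|_{J(C)}\big),\tag{4}$$
whose last two terms are compactly generated. One defines $F^{\mathrm{cont}}(C)=\Omega F(Q(C)^\omega)$.

Taking compact objects identifies exact sequences of compactly generated categories with exact sequences in $\mathrm{Cat}^{\mathrm{perf}}$ [BGT, §5]. Also $F(C^{\omega_1})=0$ by the Eilenberg swindle. So (4) shows that $F^{\mathrm{cont}}\circ\mathrm{Ind}\simeq F$. It also shows that every localizing extension of $F$ is naturally isomorphic to $F^{\mathrm{cont}}$.

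**$F^{\mathrm{cont}}$ is localizing.** Let $A\xrightarrow{u}B\xrightarrow{p}C$ be exact in $\mathrm{Du}$, and let $b,b'\in B^{\omega_1}$. The object $uu^Rb$ is the $\omega_1$-filtered colimit of the objects $ua$ over $b$ with $a\in A^{\omega_1}$. Hence
$$\mathrm{Hom}(pb',pb)=\mathrm{Hom}(b',b/uu^Rb)=\operatorname*{colim}_{ua\to b}\mathrm{Hom}(b',b/ua).$$
So $B^{\omega_1}/A^{\omega_1}\to C^{\omega_1}$ is fully faithful. Its image is stable, is closed under countable sums and generates $C$, so it is all of $C^{\omega_1}$.

Thus $J$ preserves exact sequences, and $Q(A)\to Q(B)\to Q(C)$ is a cofibre sequence. Since $J(u)$ commutes with $k$, the functor $Q(u)$ is its restriction to $\ker k$ and is fully faithful. So $Q$ preserves exact sequences, and $F^{\mathrm{cont}}$ is localizing. Up to this point $F$ need not be finitary, and $\mathcal E$ may be any stable category.

**$F^{\mathrm{cont}}$ is finitary if $F$ is.** For a filtered diagram $(C_i)$, the colimit of the sequences (4) is exact. The functor $F^{\mathrm{cont}}$ preserves the colimits of the $J(C_i)$ and of the $Q(C_i)$, since these diagrams come from $\mathrm{Cat}^{\mathrm{perf}}$. Taking fibres, it preserves $\operatorname{colim}C_i$. ∎

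## References

[A] K. Aoki, *Berkovich 2-motives and normed ring stacks*, arXiv:2603.01877.

[AMN] G. Arnone, D. Mukherjee, T. Nikolaus, *Bredon sheaf cohomology*, arXiv:2604.08066.

[BGT] A. Blumberg, D. Gepner, G. Tabuada, *A universal characterization of higher algebraic K-theory*, Geom. Topol. 17 (2013).

[BV] U. Bunke, M. Volpe, *A characterization of sheaves among six functor formalisms on LCH*, arXiv:2606.10453.

[E] A. I. Efimov, *K-theory and localizing invariants of large categories*, arXiv:2405.12169.

[E2] A. I. Efimov, *Rigidity of the category of localizing motives*, preprint, 2025.

[HA] J. Lurie, *Higher Algebra*, 2017.

[HTT] J. Lurie, *Higher Topos Theory*, Ann. of Math. Studies 170, 2009.

[K] J. W. Keesee, *On the homotopy axiom*, Ann. of Math. 54 (1951).

[KNP] A. Krause, T. Nikolaus, P. Pützstück, *Sheaves on Manifolds*, lecture notes, 2024.

[L1] G. Lehner, *Algebraic K-theory of coherent spaces*, arXiv:2507.00221.

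[L2] G. Lehner, *Algebraic K-theory of stably compact spaces*, arXiv:2602.18245.

[SAG] J. Lurie, *Spectral Algebraic Geometry*, 2018.

[V] M. Volpe, *The six operations in topology*, arXiv:2110.10212.

[Z] Q. Zhu, *Continuous six-functor formalism on locally compact Hausdorff spaces*, arXiv:2507.13537.
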